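\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A direct proof that groups in $NIP$ theories have maximal stable quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\maketitle

\begin{abstract}
Haskel and Pillay proved that a (type-)definable group in a $NIP$ theory has a smallest type-definable subgroup with stable quotient. We give a simpler, self-contained proof. Among the subgroups with stable quotient we take one which realizes the fewest types over $\emptyset$, and check on a countable indiscernible sequence that it lies in all the others. Transfinite chains and the Erd\H{o}s--Rado theorem are not needed.
\end{abstract}

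\section{Introduction and preliminaries}

Let $G$ be a group definable in a saturated model of a $NIP$ theory. By a theorem of Shelah (\cite{Shelah}, see also \cite[Proposition 6.1]{HPP}), the type-definable subgroups of bounded index in $G$ have a least member $G^{00}$, even when arbitrary parameters are allowed. Haskel and Pillay \cite[Theorem 1.1]{HP} showed that the same holds if the quotient is only required to be stable, in the sense of Definition \ref{def} below. We reprove their result, including the case of a type-definable group.

\begin{Theorem}[Haskel--Pillay]\label{main}
Let $T$ have $NIP$ and let $G$ be a group which is definable, or type-definable, over $\emptyset$. Then $G$ has a normal subgroup $G^{st}$ such that:
\begin{enumerate}
\item $G^{st}$ is defined by a partial type without parameters,
\item the quotient $G/G^{st}$ is stable, and
\item $G^{st}\subseteq H$ whenever $H\leq G$ is type-definable, with any parameters, and $G/H$ is stable.
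\end{enumerate}
\end{Theorem}

The only earlier proof we know is that of \cite{HP}. Krupi\'nski and Portillo later adapted it to invariant types \cite{KP2}, and answered in \cite{KP1} the questions which close \cite{HP}. Its main step is that, for $G/H$ stable, the intersection of the automorphic images of $H$ is a bounded subintersection. This is shown by contradiction. A very long descending chain is made indiscernible by Erd\H{o}s--Rado; a redundant term is found by a second use of Erd\H{o}s--Rado; that term is stretched into a new sequence; and stability turns the new sequence into a witness to the independence property.

We bypass this step by naming $G^{st}$ at the outset: it is any subgroup with stable quotient which realizes as few types over $\emptyset$ as possible. This choice at once supplies a countable indiscernible sequence, and minimality comes down to a factorization $g_0\in LK$, given by stability, in which $NIP$ puts both factors inside the required group. No question of boundedness arises, and Ramsey's theorem is the only combinatorial tool.

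Two ingredients are taken from earlier work. One is the Baldwin--Saxl argument (Lemma \ref{nip}). The other is the idea, from the proof of \cite[Lemma 2.4]{HP}, of using stability modulo the intersection of the outer terms of a sequence. Both proofs also need stability of the quotient to survive intersections. This follows from \cite[Remark 1.4]{HP}, stated there without proof and proved in \cite[Appendix A]{Portillo}. Here it comes out of the same lemma as the factorization.

\medskip

We work in a $\kappa$-saturated, strongly $\kappa$-homogeneous model $\bar M$ of a complete theory $T=T^{eq}$, where $\kappa>|T|$ is regular. Parameter sets and tuples are small, that is, of size less than $\kappa$. We fix a group $G$, type-definable over $\emptyset$. If $H_a\leq G$ is defined by $\pi(x,a)$, with $\pi(x,y)$ a partial type over $\emptyset$, and $a'\equiv a$, then $H_{a'}$ denotes the subgroup defined by $\pi(x,a')$. We do not assume $NIP$ in the rest of this section.

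If $H\leq G$ is type-definable over $A$, then $Aut(\bar M/A)$ acts on the set $G/H$ of left cosets. As usual for hyperimaginaries, tuples involving such cosets have the same type over $A$ when they lie in the same orbit. Thus
\begin{equation}\label{types}
(gH,b)\equiv_A(g'H,b')\iff (g,b)\equiv_A(x,b')\text{ for some }x\in g'H,
\end{equation}
and similarly for several cosets. By compactness this can be tested on finite subtuples of $b,b'$, and having a given type over $A$ is an $A$-type-definable condition on representatives.

\begin{Definition}[{\cite[Definition 1.3]{HP}}]\label{def}
Let $H\leq G$ be type-definable over $A$. The quotient $G/H$ is stable if $(e_0,d_1)\equiv_A(e_1,d_0)$ for every $A$-indiscernible sequence $(e_n,d_n)_{n<\omega}$ with $e_n\in G/H$ and the $d_n$ arbitrary tuples. In this case we call $H$ co-stable.
\end{Definition}

The choice of $A$ does not matter. Indeed, let $A\subseteq B$. To pass from $A$ to $B$, append an enumeration of $B$ to each $d_n$; to pass back, use that an $A$-indiscernible sequence has a $B$-indiscernible image under $Aut(\bar M/A)$. Clearly $G$ is co-stable, and automorphisms of $\bar M$ permute the co-stable subgroups.

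\begin{Remark}\label{order}
Let $H$ be co-stable and type-definable over $A$. Let $(e_n,d_n)_{n<\omega}$ be any sequence with $e_n\in G/H$, where the $d_n$ may now be hyperimaginaries over $A$. If $tp(e_m,d_n/A)$ is $p$ for all $m<n$ and $q$ for all $m>n$, then $p=q$.
\end{Remark}

To see this, choose representatives. The hypothesis on them is type-definable over $A$, so by Ramsey and compactness we may take them to form an $A$-indiscernible sequence, and then Definition \ref{def} applies.

The following lemma is a version for cosets of a familiar feature of stability: deleting a term restores indiscernibility (compare \cite[Section 3]{Simon}).

\begin{Lemma}\label{stable}
Let $H$ be an intersection of co-stable subgroups, each type-definable over $A$.
\begin{enumerate}
\item[(i)] If $(g_i,b_i)_{i\in\Q}$ is $A$-indiscernible and $g_i\in G$, then $(b_i)_{i\neq0}$ is indiscernible over $A$ together with the coset $g_0H$.
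\item[(ii)] $H$ is co-stable.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By (\ref{types}) and compactness we may assume the intersection is finite. By induction, starting from $G$, we may then assume $H=S\cap K$, where $S$ is co-stable and (i) holds for $K$.

The type over $Ag_0$ of an increasing tuple of given length from $(b_i)_{i\neq 0}$ depends only on how many of its indices are negative. So it suffices to move one index across $0$. That is, put $c_t=(u,b_t,v)$, where $u$ and $v$ are finite increasing tuples with indices below $-2$ and above $2$ respectively; we must show $(g_0H,c_{1})\equiv_A(g_0H,c_{-1})$.

Choose an automorphism $f$ of the dense order $\Q\setminus\{0\}$ which is the identity outside $(-2,2)$ and has $f(-1)=1$. By (i) for $K$, some $\sigma\in Aut(\bar M/A)$ fixes $g_0K$ and sends $b_i$ to $b_{f(i)}$ for all $i\neq0$. Put $e_n=\sigma^n(g_0S)$ and $d_n=\sigma^n(g_0K,c_{-1})$. Applying $\sigma^{-m}$, we get
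\[
(e_m,d_n)\equiv_A(g_0S,g_0K,c_t),\qquad t=f^{\,n-m}(-1).
\]
Here $t$ is positive if $m<n$ and negative if $m>n$. So Remark \ref{order} for $S$ gives $(g_0S,g_0K,c_1)\equiv_A(g_0S,g_0K,c_{-1})$. This suffices, as $g_0H=g_0S\cap g_0K$.

(ii) Given a sequence as in Definition \ref{def}, we may assume by Ramsey and compactness that it is part of $(g_iH,b_i)_{i\in\Q}$ for some $A$-indiscernible $(g_i,b_i)_{i\in\Q}$. By (i) and a shift,
$(g_0H,b_1)\equiv_A(g_0H,b_{-1})\equiv_A(g_1H,b_0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use $NIP$ only through the next lemma, which is known. The statement appears in \cite[Section 3]{KS}, and the proof is the argument of Baldwin and Saxl \cite{BS}, in the type-definable form used in \cite{Shelah}, \cite{HPP} and \cite[Lemma 2.1]{HP}.

\begin{Lemma}\label{nip}
Assume $NIP$. Let $(a_i)_{i\in\Z}$ be indiscernible, with $H_i=H_{a_i}$ type-definable subgroups of $G$. Then $\bigcap_{i\neq0}H_i\subseteq H_0$.
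\end{Lemma}

\begin{proof}
Suppose $g\in\bigcap_{i\neq0}H_i$ but $g\notin H_0$. The type-definable sets $H_0$ and $H_0gH_0$ are disjoint, so some formula $\phi(x,c)$ is true on the first and false on the second. Let $\sigma$ be an automorphism with $\sigma(a_i)=a_{i+1}$ for all $i$. For finite $I\subseteq\Z$, the product $d=\prod_{i\in I}\sigma^i(g)$ lies in $H_n$ if $n\notin I$, and in $H_n\sigma^n(g)H_n$ if $n\in I$. Hence $\phi(d,\sigma^n(c))$ holds exactly when $n\notin I$, contradicting $NIP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each formula $\theta(x)$ over $\emptyset$ choose, if there is one, a co-stable subgroup containing no solution of $\theta$. Let $N$ be the intersection of the at most $|T|$ chosen groups. It is co-stable by Lemma \ref{stable}(ii). Any formula over $\emptyset$ with a solution in $N$ has a solution in every co-stable subgroup, so by compactness
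\begin{equation}\label{few}
\text{if $g\in N$, then every co-stable subgroup realizes $tp(g/\emptyset)$.}
\end{equation}

Let $g\in N$ and let $H_a$ be co-stable. We show that $g\in H_a$. By (\ref{few}) and Lemma \ref{stable}(ii) we can choose successively, for $n<\omega$, pairs $(g_n,a_n)\equiv(g,a)$ with $g_n\in\bigcap_{m<n}H_{a_m}$. By Ramsey and compactness we replace them by an indiscernible sequence $(g_i,a_i)_{i\in\Q}$ of realizations of $tp(g,a)$ such that, writing $H_i$ for $H_{a_i}$, we have $g_j\in H_i$ whenever $i<j$. Put
\[
L=\bigcap_{0<|i|<1}H_i,\qquad K=\bigcap_{|i|\geq1}H_i.
\]

The sequence $(g_i,a_i)_{|i|<1}$ is indiscernible over $\{a_i:|i|\geq1\}$, so by Lemma \ref{stable}(i), $(a_i)_{0<|i|<1}$ is indiscernible over $g_0K$. This coset meets $H_{i_1}\cap\dots\cap H_{i_n}$ when the indices lie in $(-1,0)$, since both sets contain $g_0$. It therefore does so for any nonzero indices in $(-1,1)$. By compactness $g_0K$ meets $L$, that is,
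\[
g_0\in LK.
\]
Lemma \ref{nip}, applied along $\Z$ and along $\{n/(|n|+1):n\in\Z\}$, shows that $K$ and $L$ both lie in $H_0$. So $g_0\in H_0$, and as $(g_0,a_0)\equiv(g,a)$, we get $g\in H_a$.

Thus $N$ is the smallest co-stable subgroup, and we put $G^{st}=N$. It is then invariant under $Aut(\bar M)$ and, being type-definable, is type-definable over $\emptyset$. Finally, for $h\in G$, conjugation by $h$ induces a bijection $G/N\to G/hNh^{-1}$ commuting with $Aut(\bar M/h)$. So $hNh^{-1}$ is co-stable and contains $N$. As this holds for all $h$, $N$ is normal.
\end{proof}

\begin{Remark}
The proof of minimality applies unchanged to any nonempty class of co-stable subgroups which is closed under automorphisms and small intersections. For the type-definable subgroups of bounded index it gives the existence of $G^{00}$. For the small intersections of relatively definable co-stable subgroups it gives the group $G^{st,0}$ of \cite{HP}.
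\end{Remark}

\end{document}
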